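\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,stmaryrd}
\usepackage[margin=1.2in]{geometry}

\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ori}{\operatorname{Or}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\OSp}{\mathrm{OSp}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\bC}{\mathbb C}
\newcommand{\bF}{\mathbb F}
\newcommand{\bK}{\mathbb K}
\newcommand{\bZ}{\mathbb Z}
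\newcommand{\up}{{\wedge}}
\newcommand{\dn}{{\vee}}
\newcommand{\cro}{{\times}}
\newcommand{\nou}{{\circ}}
\newcommand{\fr}{{\ast}}
\newcommand{\un}{\underline}
\newcommand{\ov}{\overline}

\begin{document}

\title[Translation functors for $\OSp$ via deformation]{Khovanov algebras of type B and translation functors for $\OSp$ via deformation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Heidersdorf, Nehme and Stroppel identified the translation functors of $\OSp(r|2n)$ with projective functors for a subquotient $e\tilde Ke$ of the Khovanov algebra of type B. We give a short proof of their theorem which uses no graded lift of the Brauer algebra. After deforming the loop value of the Deligne category, morphisms become functions on the orientations of a circle diagram, and surgery becomes pointwise multiplication. The same computation reproves the Morita equivalence of Ehrig and Stroppel.
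\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Tensoring with the natural representation}
Let $V=\bC^{r|2n}$ be the natural representation of $\OSp(r|2n)$ and put $\delta=r-2n$. Let $\cF$ be the category of finite dimensional representations, with the usual convention that the parity of a weight space is determined by its weight. The tensor powers of $V$ are in general not semisimple. They are studied by cutting $-\otimes V$ into translation functors,
\[
-\otimes V=\bigoplus_{i\in\bZ+\frac{\delta+1}{2}}\theta_i .
\]
Here $\theta_i$ raises the generalized eigenvalue of the Casimir element by $2i$, and the Casimir element is normalized to act on $V$ by $\delta-1$.

\subsection{Khovanov's arc algebra and projective functors}
For $\mathrm{GL}(m|n)$, Brundan--Stroppel \cite{BS} described the category and its translation functors by arc algebras. For $\OSp(r|2n)$, Ehrig--Stroppel \cite{ES2,ES3} described the category by a subquotient $e\tilde Ke$ of the Khovanov algebra of type B. The irreducible module $L(\zeta,\varepsilon)$ is labelled there by a super weight diagram $\zeta^{\owedge}_\varepsilon$. Heidersdorf--Nehme--Stroppel defined projective functors $\tilde\Theta_i$ by tensoring with geometric bimodules and proved the following. It is the main theorem of \cite{HNS} (see Section 6 there), and it is what carries their diagrammatic results over to $V^{\otimes d}$.

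\begin{thmintro}\label{main}
There is an equivalence $\Psi\colon e\tilde Ke\text{-}\mathrm{mod}\to\cF$ with $\theta_i\circ\Psi\cong\Psi\circ\tilde\Theta_i$ for all $i$, and with $\Psi\ov L(\zeta^{\owedge}_\varepsilon)\cong L(\zeta,\varepsilon)$ for all $(\zeta,\varepsilon)\in X^+(\OSp(r|2n))$.
\end{thmintro}

The proof in \cite{HNS} passes through two isomorphism theorems. Li \cite{Li} identified the Brauer algebra with a graded algebra given by KLR-type relations, and Mkrtchyan \cite{Mk} identified Li's algebra with a cup-cap algebra. One then takes a direct limit and appeals to \cite{ES2,ES3} to find the kernel of the action on projective modules. The proof below needs none of these steps, and no lemma of \cite{HNS}.

\subsection{Deforming the loop value}
We replace the loop value $\delta$ of the Deligne category by $\delta-2t$. Once $t$ is inverted, an indecomposable object $R(\lambda)$ splits into distinct simple objects, one for each orientation of the cup diagram $\un\lambda$. After a choice of scalars, which we call a framing, a morphism $R(\lambda)\to R(\mu)$ is therefore a function on the orientations of $\un\lambda\ov\mu$. Composition is the product of functions, so there are no relations to verify. We only have to decide which functions are defined before $t$ is inverted.

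Endomorphism rings of indecomposable objects are complete local rings, so their units have square roots. This reduces the question to the signs of a few leading coefficients, which we find in Section~\ref{sec:def}. In Section~\ref{sec:fr} we deduce that there are framings compatible with translation. Section~\ref{sec:hom} gives one closed formula for the morphism spaces of both the algebra and its bimodules. Section~\ref{sec:osp} passes to $\OSp(r|2n)$.

The results we quote are stated as (D1)--(D2) in Section~\ref{sec:def} and (F1)--(F3) in Section~\ref{sec:osp}. Apart from the first fundamental theorem of invariant theory, they concern only the semisimple Brauer category or isomorphism classes of objects.

\subsection{Related work}
Describing a category by lattices in a semisimple deformation is the method of Andersen--Jantzen--Soergel \cite{AJS}. Hu--Mathas \cite{HM} and Li \cite{Li} used deformed seminormal forms to check KLR-type relations. Lemma~\ref{orth} extracts a small part of Nazarov's orthogonal form \cite{Na}, normalized as in Jones's graph planar algebras \cite{Jo}. That surgery becomes diagonal when $x^2=0$ is deformed is due to Lee \cite{Lee}, and our variables $Y_v$ are close to the sign adjustment of Ehrig--Tubbenhauer--Wilbert \cite{ETW}.

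Gao--Rui--Song \cite{GRS}, Gao--Rui--Song--Wu \cite{GRSW} and Brundan--Savage--Webster \cite{BSW} recently related Brauer categories to categorified iquantum groups. This offers a conceptual substitute for Li's presentation, but a proof of Theorem~\ref{main} along these lines must still match that presentation with the surgery rules. Mills \cite{Mi} carried out a comparison of this kind for the type D arc algebra and the Hecke category.

\section{Weight diagrams and Khovanov algebras}\label{sec:wd}

This section recalls the objects in Theorem~\ref{main}, following \cite{ES1,HNS}. Gradings play no role and are suppressed. We put $\ell=\min(\lfloor r/2\rfloor,n)$.

\subsection{Basic definitions}
The \emph{particles} of a partition $\lambda$ are the elements of
\[
X(\lambda)=\{x_a=\lambda^{\mathrm T}_a-a+1-\tfrac\delta2\mid a\ge1\},
\]
and the \emph{vertices} are the nonnegative elements of $\bZ+\frac\delta2$. A vertex $v>0$ is labelled $\up$, $\dn$, $\cro$ or $\nou$ according as $X(\lambda)\cap\{\pm v\}$ is $\{v\}$, $\{-v\}$, $\{\pm v\}$ or empty. The vertex $0$ is labelled $\diamond$ if it is a particle and $\nou$ otherwise. We identify $\lambda$ with this \emph{weight diagram}. The difference $\#\nou-\#\cro$ does not depend on $\lambda$, and $\rk(\lambda)=\min(\#\nou,\#\cro)$. Vertices labelled $\up$, $\dn$ or $\diamond$ are \emph{free}, and $p(v)$ is the number of free vertices $\le v$.

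A \emph{block} is given by the positions of $\nou$ and $\cro$ and, if there is no $\diamond$, by the parity of $\#\up$. We always read $\diamond$ as $\up$ or $\dn$ in such a way that $\#\up\equiv\ell-\rk \pmod 2$. Every block then consists of all labellings of its free vertices for which $\#\up$ is finite and of a prescribed parity.

\begin{defi}
To form the \emph{cup diagram} $\un\lambda$, repeatedly join neighbouring pairs $\dn\up$ by undotted cups. Then join the remaining $\up$'s in pairs from left to right by dotted cups. Attach a ray to each remaining free vertex, dotted if its label is $\up$. The mirror image of $\un\lambda$ is the \emph{cap diagram} $\ov\lambda$. Let $\kappa(\lambda)$ be $\rk(\lambda)$ plus the number of cups. We call $\lambda$ a \emph{super weight} if $\kappa(\lambda)=\ell$.
\end{defi}

We also use diagrams with several number lines, separated by crossingless layers of cups, caps and strands. Two dots on the same arc cancel. An \emph{orientation} labels all free vertices by $\up$ or $\dn$ as follows. The labels differ across undotted cups and caps and across dotted strands, and they agree across the other cups, caps and strands. Undotted rays carry $\dn$ and dotted rays carry $\up$. We write $\Ori(D)$ for the set of orientations of $D$.

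Consider a crossingless diagram of rays and finitely many cups, all of whose dots can be reached from the left. If it has an orientation in a block $\Lambda$, it equals $\un\lambda$ for a unique $\lambda\in\Lambda$, namely the orientation with $\up$ at the right end of every cup. Its other orientations lie in $\Lambda$ and have fewer boxes than $\lambda$.

\subsection{Moves}
The box in column $a$ and row $b$ has \emph{residue} $\frac{\delta-1}2+a-b$. Adding a box replaces a particle $x$ by $x+1$, and its residue is $-x-\frac12$. An \emph{edge} $\lambda\to\mu$ adds or removes one box. Its \emph{colour} is the residue in the first case and minus the residue in the second. An edge of colour $i\ne0$ moves a particle between the vertices $|i|\pm\frac12$, to the right if $i<0$ and to the left if $i>0$. An edge of colour $0$ reverses the label at $\frac12$.

\begin{defi}
A \emph{move} $\tau\colon\Gamma\to\Lambda$ is the set of all edges from a block $\Gamma$ to a block $\Lambda$, provided it is nonempty. The reverse move is denoted $\tau^*$.
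\end{defi}

The edges of $\tau$ have a common colour. They are the orientations of a one-layer diagram, also called $\tau$, with $\Gamma$ on top and $\Lambda$ at the bottom. It consists of undotted vertical strands and one of the following pieces, where $\fr$ stands for a free vertex.
\begin{itemize}
\item \emph{Invertible moves:} a strand realizing $\fr\nou\leftrightarrow\nou\fr$ or $\fr\cro\leftrightarrow\cro\fr$, or, in colour $0$, a dotted vertical strand at $\frac12$.
\item \emph{Opening moves:} $\cro\nou\to\fr\fr$ or $\nou\cro\to\fr\fr$, with a cap on the new free vertices.
\item \emph{Closing moves:} the reverses of the opening moves.
\end{itemize}
In nonzero colour the piece is undotted unless it involves the vertex $0$, in which case the parities of $\Gamma$ and $\Lambda$ decide. A move of colour $\neq-\frac12$ is determined by its colour and source, and a move of colour $\ne\frac12$ by its colour and target. An opening move has two edges starting at each $\lambda\in\Gamma$. One adds a box and puts $\up$ on the right new vertex, and the other removes a box and puts $\dn$ there.

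A \emph{$(\sigma,\tau)$-path} $\lambda\mu\nu$ consists of an edge $\lambda\to\mu$ of $\sigma$ and an edge $\mu\to\nu$ of $\tau$.

\begin{lem}\label{partner}
Let $\sigma,\tau$ be moves of colours $j,i$ which admit a $(\sigma,\tau)$-path. Assume that $|i-j|\ge2$, and that $\sigma$ is closing if $i+j=0$. Then there are moves $\tau',\sigma'$ of colours $i,j$ and a bijection $\lambda\mu\nu\mapsto\lambda\mu'\nu$ from $(\sigma,\tau)$-paths to $(\tau',\sigma')$-paths.
\end{lem}

\begin{proof}
If $i+j\ne0$, the two edges concern different boxes, and we treat these in the opposite order. If both are added or both removed, this is possible because their residues differ by at least $2$. Otherwise it is possible because $\lambda\cap\nu$ and $\lambda\cup\nu$ are partitions. If $i+j=0$, we interchange in $\mu$ the $\cro$ and the $\nou$ created by $\sigma$. The construction is an involution. The block of $\mu'$ depends only on $\sigma$ and $\tau$, because $i\ne-\frac12$ or $j\ne\frac12$.
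\end{proof}

We call $\lambda\mu\nu$ and $\lambda\mu'\nu$ \emph{partners}.

\subsection{Geometric bimodules}\label{sec:K}
Let $D=\un\lambda\tau\ov\mu$, where $\tau$ is a move or is absent, or let $D$ be one of the stacked diagrams below. Its components are circles and lines. We call $D$ \emph{propagating} if every line runs from bottom to top. If $\Ori(D)$ is empty, put $\cM(D)=0$. Otherwise let $\cM(D)$ be the commutative $\bC$-algebra generated by elements $Y_v$, one for each free vertex on each number line, with relations
\[
Y_v^2=0,\qquad Y_v=0\ \text{ if $v$ lies on a line},\qquad Y_u=\pm Y_v\ \text{ if an arc joins $u$ and $v$}.
\]
The sign is $+$ for an undotted and $-$ for a dotted arc. Summing over pairs of super weights for which the diagram is propagating, we set
\[
e\tilde Ke=\bigoplus\cM(\un\lambda\ov\mu),\qquad e\tilde K^\tau e=\bigoplus\cM(\un\lambda\tau\ov\mu).
\]

The product and the two actions are defined by \emph{surgery}. A product is zero unless the first diagram ends in $\ov\mu$ and the second begins with $\un\mu$ for the same $\mu$. In that case put the second on top of the first and join the rays. Choose a cup-cap pair of the middle layer which is not nested in another pair and has no dotted pair to its right. Replace it by vertical strands at its end points $u<v$. This turns a diagram $D$ into a diagram $D'$, and $f\in\cM(D)$ is sent to the following element of $\cM(D')$.
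\begin{itemize}
\item \emph{Merge} (the pair lies on two components, not both lines): $f$.
\item \emph{Split} (the pair lies on one component): $(Y_v+Y_u)f$ if the pair is undotted, and $(Y_v-Y_u)f$ if it is dotted.
\item \emph{Reconnect} (the pair lies on two lines): $0$.
\end{itemize}
Repeat until no pair is left, and collapse the middle layer. The projective functors are
\[
\tilde\Theta_i=\bigoplus_{\tau\text{ of colour }i}e\tilde K^\tau e\otimes_{e\tilde Ke}-\,.
\]

\begin{rem}
The variables of \cite[Section 5]{ES1} are $X_v=(-1)^{p(v)+1}Y_v$, in which a split multiplies by $(-1)^{p(u)}(X_v\mp X_u)$. An oriented circle diagram stands for the product of the $X_v$ over a rightmost vertex of each clockwise circle. A reconnect can be nonzero in $K$, but it leaves nonpropagating lines, and these are killed in $\tilde K$. Our reading of $\diamond$ gives the cup diagram of a super weight containing $\diamond$ an even number of dots, as in \cite{HNS}. The moves are the local moves of \cite[Section 6]{HNS}, with the source on top, as for all matchings there.
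\end{rem}

\section{The deformed Deligne category}\label{sec:def}

\subsection{Objects and endofunctors}
Let $\cO=\bC[[h]]$, $\bK=\bC((h))$ and $t=h^2$. Let $\cD$ be the additive Karoubi envelope of the Brauer category over $\cO$ with loop value $\delta-2t$, and denote its generator again by $V$. Its morphism spaces are free of finite rank and reduce modulo $h$ to those of the Deligne category $\Rep_\delta$. Since idempotents lift, $\cD$ is Krull--Schmidt and its indecomposable objects $R(\lambda)$ lift the indecomposable objects $R_\delta(\lambda)$ of $\Rep_\delta$. We use two known facts.

\begin{itemize}
\item[(D1)] \cite{We,Na} Over $\bK$ the category is semisimple. Its simple objects $V_\lambda$ are indexed by partitions, $\Hom(V_\lambda,V^{\otimes|\lambda|})$ is the Specht module of $\lambda$, and $V_\lambda\otimes V\cong\bigoplus_{\lambda\to\mu}V_\mu$. The Jucys--Murphy elements define an endomorphism $\xi$ of $-\otimes V$ over $\cO$. On an edge $\lambda\to\mu$ of colour $i$, its eigenvalue $\xi_{\lambda\mu}$ is $i-t$ if a box is added and $i+t$ if a box is removed. On $-\otimes V\otimes V$ the crossing $s$, the unit $\eta$ and the counit $\epsilon$ satisfy $s\xi_1-\xi_2s=\eta\epsilon-1$.
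\item[(D2)] \cite[Section 4]{CH}, based on \cite{Ma,CDV}. Over $\bK$ we have $R(\lambda)\cong\bigoplus_{\nu\in\Ori(\un\lambda)}V_\nu$.
\end{itemize}

We call the simple summands over $\bK$ \emph{constituents}. By unitriangularity in (D2), an object of $\cD$ is determined by its constituents and their multiplicities. Objects from different blocks have no common constituents, so $\cD$ is the direct sum of its blocks. For a move $\tau\colon\Gamma\to\Lambda$, let $\theta_\tau$ be the component of $-\otimes V$ from $\Gamma$ to $\Lambda$. The components of $\eta$ and $\epsilon$ make $\theta_\tau$ and $\theta_{\tau^*}$ biadjoint.

\begin{lem}\label{objects}
Let $\tau\colon\Gamma\to\Lambda$ be a move and $\lambda\in\Gamma$.
\begin{enumerate}
\item The object $\theta_\tau R(\lambda)$ is $0$, $R(\mu)$ or $R(\mu)^{\oplus2}$, where $\ov\mu$ is obtained by straightening $\tau\ov\lambda$ and deleting components which miss the bottom line. It is indecomposable if $\tau$ is not closing. It is decomposable if $\tau$ is closing and has an edge removing a box from $\lambda$.
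\item If $\tau$ has an edge $\lambda\to\mu$ adding a box, then $\theta_\tau R(\lambda)\cong R(\mu)$.
\end{enumerate}
\end{lem}

\begin{proof}
The constituents are the bottom labels of the orientations of $\tau\ov\lambda$. At most one component misses the bottom line, and only if $\tau$ is closing. It has $0$, $1$ or $2$ orientations. If a closing edge removes a box from $\lambda$, then $\ov\lambda$ has a matching cap on the two vertices, so this component is an orientable circle. This proves (1). In (2), $V_\mu$ occurs exactly once and no constituent has more boxes, so the claim follows from (1).
\end{proof}

\subsection{Dimensions}
Call an element of $\cO$ \emph{positive} if its constant term is a positive real number. For $f,g\in\bK^\times$ write $f\doteq g$ if $f/g$ is positive. The \emph{word} of $\lambda$ is obtained from its weight diagram by deleting each $\nou$ and replacing each $\cro$ by $\dn\up$. Let $N(\lambda)$ be the number of $\up$'s in even positions of the word.

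\begin{lem}\label{dim}
There is $c\in\bK^\times$ such that $d_\lambda=\dim V_\lambda$ satisfies $d_\lambda\doteq c\,(-1)^{N(\lambda)}t^{\#\cro(\lambda)}$ for all $\lambda$.
\end{lem}

\begin{proof}
Let $y_b=x_b+t$ be the deformed particles of $\lambda$, and let $\mu$ arise by adding a box in column $a$. For large $M$,
\[
\frac{d_\mu}{d_\lambda}=\frac{y_{M+1}+y_a+1}{y_{M+1}-y_a}\prod_{b\le M,\ b\ne a}\frac{(y_a+1)^2-y_b^2}{y_a^2-y_b^2}.
\]
Indeed, both sides are rational in the loop value. At loop value $-2k$ with $k\gg0$, the number $(-1)^{|\lambda|}d_\lambda$ is the dimension of the $\mathrm{Sp}(2k)$-module of highest weight $\lambda^{\mathrm T}$. The identity is then Weyl's formula, with the factors for $b>M$ telescoped.

The first factor and all $(y_a+1-y_b)/(y_a-y_b)$ are positive. Up to positive factors, $d_\lambda$ therefore changes along an edge like $\prod_{a<b\le M}(-y_a-y_b)$. A factor of this product vanishes at $t=0$ exactly when the two particles form a $\cro$. For small real $t>0$ the word lists the particles by increasing $|y_b|$, so $y_a+y_b>0$ exactly when the later of the two letters is $\up$. The number of such pairs is congruent to $N(\lambda)$ modulo $2$.
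\end{proof}

We fix $\mathbf i=\sqrt{-1}$ and let $g_\lambda$ be the square root of $d_\lambda/c$ with
\begin{equation}\label{g}
g_\lambda\doteq\mathbf i^{-N(\lambda)}h^{\#\cro(\lambda)}.
\end{equation}

\subsection{An orthogonal form}
Choose an embedding $\iota_{\lambda\mu}\colon V_\mu\to V_\lambda\otimes V$ for each edge. The paths of length $k$ from $\lambda$ to $\nu$ then index a basis of $\Hom(V_\nu,V_\lambda\otimes V^{\otimes k})$.

\begin{lem}\label{orth}
The embeddings can be chosen so that the following hold.
\begin{enumerate}
\item Both $\eta$ and $\epsilon$ have coefficient $g_\mu/g_\lambda$ at the path $\lambda\mu\lambda$.
\item The two matrix entries of $s$ between a path and its partner are equal and positive.
\end{enumerate}
\end{lem}

\begin{proof}
For an edge adding a box, let $\iota_{\lambda\mu}$ induce the inclusion of Specht modules which respects Young's orthogonal bases. Write $s[P,P']$ for the coefficient of $P'$ in $sP$. For every square $\alpha\subset\beta,\beta'\subset\gamma$ in Young's lattice we then have
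\[
s[\alpha\beta\gamma,\alpha\beta'\gamma]=s[\alpha\beta'\gamma,\alpha\beta\gamma]=\sqrt{1-k^{-2}},
\]
where $k\ge2$ is the distance between the residues of the two boxes.

The coefficients of $\eta$ and $\epsilon$ satisfy $\eta(\lambda\mu\lambda)\epsilon(\mu\lambda\mu)=1$ by the zigzag identity. They satisfy $\eta(\lambda\mu\lambda)\epsilon(\lambda\mu\lambda)=d_\mu/d_\lambda$, since this is the partial trace of the projection onto $V_\mu$. For $\lambda\subset\mu$ we scale $\iota_{\mu\lambda}$ so that $\eta(\lambda\mu\lambda)=g_\mu/g_\lambda$. The two identities now give (1).

For (2), let $\lambda\mu\nu$ and $\lambda\mu'\nu$ be partners with colours $(j,i)$ and $(i,j)$.

\emph{Case 1: $\lambda\ne\nu$.} The four partitions form a square $\alpha\subset\beta,\beta'\subset\gamma$. The rotation identity $s=(1\otimes1\otimes\epsilon)(1\otimes s\otimes1)(\eta\otimes1\otimes1)$ reads
\[
s[\lambda\mu\nu,\lambda\mu'\nu]=\frac{g_\mu g_{\mu'}}{g_\lambda g_\nu}\,s[\mu'\lambda\mu,\mu'\nu\mu].
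\]
Going around the square, we find that both entries equal $\sqrt{1-k^{-2}}$ if $\{\lambda,\nu\}=\{\alpha,\gamma\}$. If $\{\lambda,\nu\}=\{\beta,\beta'\}$, both equal
\[
\sqrt{1-k^{-2}}\;\frac{g_\alpha g_\gamma}{g_\beta g_{\beta'}}.
\]
In this situation $|i+j|=k\ge2$. Since also $|i-j|\ge2$, the two colours involve disjoint sets of vertices. Hence $N$ and $\#\cro$ change by the same amounts along opposite sides of the square, and the quotient is positive by \eqref{g}.

\emph{Case 2: $\lambda=\nu$.} Now $j=-i$, and $\mu,\mu'$ carry $\cro\nou$ and $\nou\cro$ on two vertices where $\lambda$ has $\dn\up$ or $\up\dn$. By $s\xi_1-\xi_2s=\eta\epsilon-1$, both entries equal
\[
\frac{g_\mu g_{\mu'}}{g_\lambda^2}\cdot\frac1{\xi_{\lambda\mu}+\xi_{\lambda\mu'}}.
\]
For $\dn\up$ the three words agree and both edges remove a box, so this is $\doteq t/(2t)$. For $\up\dn$ we have $N(\mu)=N(\mu')=N(\lambda)\pm1$ and both edges add a box, so it is $\doteq(-t)/(-2t)$.
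\end{proof}

\begin{ex}
For $\delta=1$ the partitions $(1)$, $(2)$, $(1,1)$, $(2,1)$ begin with $\up\dn$, $\cro\nou$, $\nou\cro$, $\dn\up$. Their dimensions have leading terms $1,-3t,-t,-1$, and the $g_\lambda$ have leading terms $1,-\mathbf i\sqrt3h,-\mathbf ih,-\mathbf i$. All four pairs of partners through $(2)$ and $(1,1)$ give an entry with constant term $\sqrt3/2$.
\end{ex}

\section{Framings and translation functors}\label{sec:fr}

In this section we lift the isomorphisms of Lemma~\ref{objects} to isomorphisms with all scalars equal to $1$.

\begin{defi}
A \emph{framing} of an indecomposable object $M\in\cD$ is a choice of an embedding $V_\nu\to M$ over $\bK$ for each constituent. A morphism between framed objects is thus a $\bK$-valued function on their common constituents. We write $M\approx M'$ if they have the same constituents and the constant function $1$ is an isomorphism in $\cD$.
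\end{defi}

If $M$ is framed, the multiplicity spaces of $\theta_{\tau_k}\cdots\theta_{\tau_1}M$ have bases indexed by paths. So this object is framed whenever it is indecomposable, and $\approx$ is preserved. In any case a morphism from a framed object to $\theta_\tau M$ is a function on edges of $\tau$. Functions on weights are also viewed as functions on the edges starting or ending there.

For a free vertex $v$ we now let $Y_v$ be the function of the labels given by
\[
Y_v=\begin{cases}(-1)^{p(v)+1}\,t&\text{if $v$ is labelled }\up,\\(-1)^{p(v)}\,t&\text{if $v$ is labelled }\dn.\end{cases}
\]
Let $q_v$ be the square root of $2Y_v$ which is $\sqrt2h$ where $Y_v=t$ and $\mathbf i\sqrt2h$ where $Y_v=-t$.

\subsection{Square roots}

\begin{lem}\label{root}
Let $M$ be indecomposable and let $f$ be a function on its constituents with positive values. If $f^2\in\End(M)$, then $f$ is an automorphism of $M$ in $\cD$.
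\end{lem}

\begin{proof}
The ring $\End(M)$ is a complete local ring of $\cO$-valued functions. Taking the constant term at any constituent is its residue map. Hence $f^2=a^2(1+z)$ with $a>0$ real and $z$ in the maximal ideal. The binomial series for $a\sqrt{1+z}$ converges to a unit with positive values and square $f^2$. This unit is $f$.
\end{proof}

\begin{lem}\label{exchange}
Let $\sigma,\tau,\tau',\sigma'$ be as in Lemma~\ref{partner} and let $M$ be framed. If $\theta_\tau\theta_\sigma M$ is indecomposable, then $\theta_\tau\theta_\sigma M\approx\theta_{\sigma'}\theta_{\tau'}M$.
\end{lem}

\begin{proof}
By Lemma~\ref{partner} both objects have the same constituents, each once, so both are indecomposable. The components of $s$ are morphisms in both directions. By Lemma~\ref{orth} they are given by the same positive function $f$. Their composite is $f^2$, so Lemma~\ref{root} allows us to divide both by $f$.
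\end{proof}

\begin{lem}\label{adj}
Let $M,M'$ be framed objects in the source of a move $\tau$, and $Q$ a framed object in its target. The following equalities hold as sets of functions on edges.
\begin{enumerate}
\item If $\tau$ is invertible, then $\theta_{\tau^*}\theta_\tau M\approx M$ and $\Hom(\theta_\tau M,\theta_\tau M')=\Hom(M,M')$.
\item If $\tau$ is opening and $v$ is the right new vertex, then
\begin{align*}
\Hom(\theta_\tau M,Q)&=q_v\Hom(M,\theta_{\tau^*}Q),\\
\Hom(\theta_\tau M,\theta_\tau M')&=\Hom(M,M')\oplus Y_v\Hom(M,M').
\end{align*}
\end{enumerate}
\end{lem}

\begin{proof}
Let $\rho$ be the function $g_\mu/g_\lambda$ on the edges $\lambda\to\mu$ of $\tau$. By Lemma~\ref{orth}, the adjunction $\Hom(\theta_\tau M,Q)\cong\Hom(M,\theta_{\tau^*}Q)$ is multiplication by $\rho$, and the partial trace is
\[
\tr\colon\Hom(\theta_\tau M,\theta_\tau M')\to\Hom(M,M'),\qquad \tr(f)(\lambda)=\sum_{(\lambda\to\mu)\in\tau}\rho^2f.
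\]

(1) Apart from its first letter, the word is either unchanged by $\tau$, or one letter jumps over the pair $\dn\up$ coming from a $\cro$. So $N(\mu)-N(\lambda)$ is the same for all edges, and by \eqref{g} $\rho$ is positive up to a fixed power of $\mathbf i$. As $\rho^2=\tr(1)$, Lemma~\ref{root} shows that $\rho$ is an automorphism. Dividing the unit and the counit by $\rho$ gives $\theta_{\tau^*}\theta_\tau M\approx M$. The second claim follows by applying $\theta_\tau$ and then $\theta_{\tau^*}$.

(2) If $\tau$ has colour $i$, then $Y_v=\pm(\xi-i)$, so $Y_v\in\End(\theta_\tau M)$. The two edges starting at a given weight have opposite values of $Y_v$. Therefore
\[
(q_v\rho)^2=2Y_v\rho^2=\tr(Y_v)+Y_v\tr(1)\in\End(\theta_\tau M).
\]
Exactly one new vertex has even position in the word, and it carries $\up$ exactly when $Y_v=-t$. So $q_v\rho$ is positive up to a fixed power of $\mathbf i$, and it is an automorphism by Lemma~\ref{root}. This gives the first formula. In the second, the inclusion $\supseteq$ is clear. Conversely, write a morphism as $f=f_0+Y_vf_1$ with $f_0,f_1$ functions of $\lambda$. Then $f_1=\tr((q_v\rho)^{-2}f)$ and $f_0=\tr((q_v\rho)^{-2}Y_vf)$ are morphisms in $\cD$.
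\end{proof}

\subsection{Compatible framings}

\begin{prop}\label{frame}
The objects $R(\lambda)$ can be framed so that $\theta_\tau R(\lambda)\cong R(\mu)$ always implies $\theta_\tau R(\lambda)\approx R(\mu)$.
\end{prop}

\begin{proof}
\emph{Step 1: adding a box.} Frame $R(\emptyset)$ arbitrarily. For $\mu\ne\emptyset$ choose an edge $\lambda\to\mu$ adding a box, and frame $R(\mu)$ through an isomorphism from Lemma~\ref{objects}(2). Suppose that $\lambda'\to\mu$ is another such edge, and put $\alpha=\lambda\cap\lambda'$. The two residues differ by at least $2$. If they are opposite, then particles of $\alpha$ can move in both directions between the same two vertices, so both edges from $\alpha$ are closing. Thus $\alpha\lambda\mu$ and $\alpha\lambda'\mu$ are partners. Induction on $|\mu|$ and Lemma~\ref{exchange} give
\[
\theta_{\sigma'}R(\lambda')\approx\theta_{\sigma'}\theta_{\tau'}R(\alpha)\approx\theta_\tau\theta_\sigma R(\alpha)\approx\theta_\tau R(\lambda)\approx R(\mu).
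\]
So the proposition holds whenever $\tau$ has an edge adding a box to $\lambda$. This covers all opening moves and, by Lemma~\ref{adj}(1), all invertible moves.

By Lemma~\ref{objects}(1), there remains a closing move $\tau$ with no edge starting at $\lambda$. Let it involve the vertices $k,k+1$, so that its colour is $i=\pm(k+\frac12)$. We argue by induction on $|\lambda|$. Since $\theta_\tau R(\lambda)\ne0$,
\begin{equation}\label{fits}
\text{some orientation of $\un\lambda$ starts an edge of $\tau$, but $\lambda$ does not.}
\end{equation}

\emph{Step 2: if $k>0$, we may choose the sign of $i$.} Let $\hat\tau$ be the closing move of colour $-i$ with the same source. Then $\theta_{\hat\tau}R(\lambda)\cong R(\hat\mu)$, where $\hat\mu$ is $\mu$ with the labels at $k,k+1$ interchanged. If the claim holds for $\hat\tau$, then Lemma~\ref{exchange} and Step~1 give
\[
\theta_{\tau^*}\theta_\tau R(\lambda)\approx\theta_{\hat\tau^*}\theta_{\hat\tau}R(\lambda)\approx\theta_{\hat\tau^*}R(\hat\mu)\approx\theta_{\tau^*}R(\mu).
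\]
The second formula of Lemma~\ref{adj}(2) lets us cancel $\theta_{\tau^*}$.

\emph{Step 3: we may assume that $\lambda$ has a removable box of residue $j$ with $|i-j|\ge2$ and $i+j\ne0$.} Suppose first that $k\ge1$. By \eqref{fits} $\lambda$ is not empty, and we take any removable box. The labels of $\lambda$ at $k,k+1$ are equal, so $j\ne\pm i$. Choose the sign of $i$ so that $ij\le0$. Then the integer $|i-j|$ is at least $|i|\ge\frac32$.

Now suppose that $k<1$, so that $k$ is the first vertex. Take $i<0$, which is automatic for $k=0$. By \eqref{fits}, the vertices $k,k+1$ of $\un\lambda$ are neither both on rays nor on the same cup. Hence $k+1$ is the left end of a cup. This cup is undotted, because the arc at $k$ shields it from the left. If $l$ is its right end, then $-k-1\in X(\lambda)$ and $-l\notin X(\lambda)$. So some particle $x\le-k-1$ has $x-1\notin X(\lambda)$. It gives a removable box of residue $j=\frac12-x\ge k+\frac32$, as required.

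\emph{Step 4: the induction.} Remove this box to get $\lambda'$, and let $\sigma$ be the move containing $\lambda'\to\lambda$. By Step~1 and Lemma~\ref{exchange},
\[
\theta_\tau R(\lambda)\approx\theta_\tau\theta_\sigma R(\lambda')\approx\theta_{\sigma'}\theta_{\tau'}R(\lambda').
\]
By Lemma~\ref{objects}(1), $\theta_{\tau'}R(\lambda')$ is indecomposable, so by induction it is $\approx R(\nu)$ with $|\nu|\le|\lambda|$. Suppose that $|\nu|=|\lambda|$. Then $\tau'$ has an edge $\lambda'\to\nu$ adding a box, and the two paths from $\lambda'$ to $\lambda\cup\nu$ are partners. One of $i,j$ differs from $-\frac12$, so one of these paths is a $(\sigma,\tau)$-path or a $(\tau',\sigma')$-path. By Lemma~\ref{partner} the edge $\lambda\to\lambda\cup\nu$ then lies in $\tau$, contrary to \eqref{fits}. Hence $|\nu|<|\lambda|$, and induction gives $\theta_{\sigma'}R(\nu)\approx R(\mu)$.
\end{proof}

\section{Morphisms and surgery}\label{sec:hom}

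We fix framings as in Proposition~\ref{frame}. For a diagram $D$ as in Section~\ref{sec:K}, let $\cM_\cO(D)$ be the $\cO$-algebra of functions on $\Ori(D)$ generated by the $Y_v$. The number $p$ changes parity across a cup or cap and keeps it along a strand. So $Y$ is constant along a component, except that it changes sign at each dot. We use this to define $Y_x$ at every point $x$ of $D$ other than a dot. If $D$ is orientable, each line has one orientation and each circle has two. Thus $\cM_\cO(D)$ is a tensor product of copies of $\cO[Y]/(Y^2-t^2)$, one for each circle, and
\[
\cM_\cO(D)/h\cM_\cO(D)=\cM(D).
\]

\subsection{Exposed points}
Draw each arc within the horizontal range of its end points. In our diagrams every dot has a \emph{tether}. This is a path to the left edge which stays inside the layer of the dot, does not meet the diagram again, and never passes to the right of the dot. A point of a circle $C$ is \emph{exposed} if it can be joined to the far right by a path which otherwise avoids $C$ and the tethers of its dots. For example, the rightmost vertex of $C$ on any number line is exposed. For such vertices the next lemma is in \cite{ES1,HNS}.

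\begin{lem}\label{exposed}
The function $Y_x$ is the same for all exposed points $x$ of a circle $C$.
\end{lem}

\begin{proof}
Two exposed points are joined by a simple arc outside $C$ which avoids the tethers. Close it up through the interior of $C$. The resulting Jordan curve encloses one of the two arcs of $C$ between the points. A dot on that arc could have no tether.
\end{proof}

Write $q_C$ for $q_v$ at any exposed vertex $v$ of $C$. We define two functions on orientations,
\[
z_D=\prod_{\text{circles $C$ of }D}q_C,\qquad\qquad w_\lambda=\prod_{\text{right ends $v$ of cups of }\un\lambda}q_v .
\]

\subsection{The morphism spaces}
If $\tau$ is absent we put $\theta_\tau=\mathrm{id}$. By (D2), a morphism $R(\lambda)\to\theta_\tau R(\mu)$ is a function on $\Ori(\un\lambda\tau\ov\mu)$.

\begin{thm}\label{hom}
If $D=\un\lambda\tau\ov\mu$ is propagating, then
\[
\Hom(R(\lambda),\theta_\tau R(\mu))=w_\lambda z_D^{-1}\,\cM_\cO(D).
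\]
\end{thm}

\begin{proof}
We may assume that $D$ is orientable, and we use Proposition~\ref{frame} throughout. First let $\tau$ be absent, and argue by induction on the number of cups of $\un\lambda$. If there are none, then $\ov\mu$ has no caps because $D$ is propagating. So $\lambda=\mu$ and both sides are $\cO$.

Otherwise take the cup whose right end $v$ is leftmost. Its ends are consecutive free vertices, and they are the first two if it is dotted. Applying an invertible move to both $\lambda$ and $\mu$ changes neither side of the formula. For the left side this is Lemma~\ref{adj}(1). On the right side only the variable of the first free vertex can change sign, and it occurs in neither $w_\lambda$ nor $z_D$. We use such moves to slide the first $p(v)$ free vertices to the far left and, if $\delta$ is odd, to remove a dot from the cup. Then $R(\lambda)\approx\theta_\sigma R(\lambda')$ for an opening move $\sigma$, where $\un{\lambda'}$ is $\un\lambda$ without this cup, and $w_\lambda=q_vw_{\lambda'}$.

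If the cup lies on a circle with two vertices, then also $R(\mu)\approx\theta_\sigma R(\mu')$. For $D'=\un{\lambda'}\ov{\mu'}$ we have $z_D=q_vz_{D'}$ and $\cM_\cO(D)=\cM_\cO(D')\oplus Y_v\cM_\cO(D')$. The second formula of Lemma~\ref{adj}(2) completes the step.

If not, then $\theta_{\sigma^*}R(\mu)\approx R(\mu')$, and $D'=\un{\lambda'}\ov{\mu'}$ is obtained by straightening $D$. A circle through $v$ contains a second cup, so $v$ is not its rightmost vertex. Hence $z_D=z_{D'}$ and $\cM_\cO(D)=\cM_\cO(D')$. The first formula of Lemma~\ref{adj}(2) completes the step.

Now let $\tau$ be a move. If it is not closing, then $\theta_\tau R(\mu)\approx R(\mu')$ and $D$ straightens to $\un\lambda\ov{\mu'}$. If it is closing, then $\theta_{\tau^*}R(\lambda)\approx R(\lambda')$ and $D$ straightens to $\un{\lambda'}\ov\mu$. In that case $w_{\lambda'}=q_vw_\lambda$ for the new cup, and Lemma~\ref{adj}(2) removes the factor $q_v$. In both cases every circle meets the number line which is kept, so $z_D$ is unchanged.
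\end{proof}

\subsection{Composition}
For $f\in\cM_\cO(D)$ write $[f]=w_\lambda z_D^{-1}f$ for the corresponding morphism. Let $D_1=\un\lambda\tau_1\ov\mu$ and $D_2=\un\mu\tau_2\ov\nu$, where at least one of $\tau_1,\tau_2$ is absent, and put $D_3=\un\lambda\tau_1\tau_2\ov\nu$.

\begin{thm}\label{surgery}
Assume that $D_1,D_2,D_3$ are propagating, and let $f_1\in\cM_\cO(D_1)$ and $f_2\in\cM_\cO(D_2)$. Then $\theta_{\tau_1}([f_2])\circ[f_1]=[f_3]$, where $f_3$ is congruent modulo $h$ to the surgery product of $f_1$ and $f_2$.
\end{thm}

\begin{proof}
For a surgery $D\rightsquigarrow D'$ at $u<v$ and a function $f$ on $\Ori(D)$, define a function on $\Ori(D')$ by
\[
Sf=\begin{cases}q_v\,z_{D'}z_D^{-1}f&\text{on }\Ori(D)\cap\Ori(D'),\\0&\text{elsewhere.}\end{cases}
\]
The composite morphism equals $[f_1][f_2]$ on those orientations of $D_3$ which also orient $\un\mu$, and it vanishes on the others. There is one surgery for each cup of $\un\mu$. So the factors $q_v$ multiply to $w_\mu$, while the factors $z$ telescope. Hence $f_3$ is obtained from $f_1f_2$ by applying the maps $S$ in turn. It suffices to show that $S$ maps $\cM_\cO(D)$ to $\cM_\cO(D')$ and reduces to the surgery map. We may assume that $D$ is orientable. An orientation of $D'$ orients $D$ exactly when $Y_u=\pm Y_v$, with $+$ for an undotted and $-$ for a dotted pair.

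In a reconnect, $z_D=z_{D'}$ and both $Y_u$ and $Y_v$ are constant. So $S$ is zero or multiplication by a constant in $h\cO$, and it vanishes modulo $h$.

A merge or split involves two components $C,C'$ of $D$ or of $D'$, respectively. Name them so that $C$ is a circle and $C'$ is a line or a circle reaching at least as far to the right. We claim that $q_C=q_v$ on $\Ori(D)\cap\Ori(D')$.

Join $C$ to $C'$ by a segment in the middle layer. In a merge it runs between the cup and the cap, to the right of their dots. In a split it runs between the two new strands. It meets no tether, because there is no dotted pair further right. From its end we follow $C'$ to a rightmost point, or out of the picture if $C'$ is a line, and then go right. This shows that the foot $x$ of the segment on $C$ is exposed. In a merge, and in an undotted split, $Y_x=Y_v$ on the common orientations. In a dotted split the new strand at $u$ can be reached from the left edge. A circle through it therefore encloses the segment, and with it the other component. So $C$ is the component through $v$, and again $Y_x=Y_v$. The claim follows from Lemma~\ref{exposed}.

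If $C'$ is a circle, it shares a rightmost vertex with the single circle formed by $C$ and $C'$ in the other diagram. So $z_D=q_vz_{D'}$ in a merge and $z_{D'}=q_vz_D$ in a split.

In a merge, what remains of the orientable circle $C$ forces $Y_u=\pm Y_v$ on all of $\Ori(D')$. Hence $Sf=f$. In a split, $Sf$ is $2Y_vf$ where $Y_u=\pm Y_v$ and $0$ elsewhere. Writing $f$ as a polynomial in the $Y$'s, this says $Sf=(Y_v\pm Y_u)f$.
\end{proof}

\section{From $\Rep_\delta$ to $\OSp$}\label{sec:osp}

We now reduce modulo $h$ and apply the symmetric monoidal functor $\bF\colon\Rep_\delta\to\cF$ which sends the generator to $V$ \cite{De}. The Casimir element acts on $V^{\otimes d}$ as twice the sum of the Jucys--Murphy elements. Hence, as subfunctors of $\bF(-)\otimes V$,
\begin{equation}\label{casimir}
\theta_i\circ\bF=\bigoplus_{\tau\text{ of colour }i}\bF\circ\theta_\tau .
\end{equation}
We use the following known facts. The last one only serves to name the simple modules.
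\begin{itemize}
\item[(F1)] \cite{LZ} The functor $\bF$ is full.
\item[(F2)] \cite[Section 7]{CH} We have $\bF R_\delta(\lambda)=0$ if and only if $\kappa(\lambda)>\ell$. The modules $P_\lambda=\bF R_\delta(\lambda)$ with $\kappa(\lambda)=\ell$ are the indecomposable projectives of $\cF$, each occurring once.
\item[(F3)] \cite[Theorem 7.8, Proposition 8.4]{ES3} If $\lambda=\zeta^{\owedge}_\varepsilon$, then $P_\lambda$ has head $L(\zeta,-\varepsilon)=\mathrm{Ber}\otimes L(\zeta,\varepsilon)$. Here $\mathrm{Ber}$ is the Berezinian character, and the sign is ignored for labels which carry none.
\end{itemize}

\begin{lem}\label{kernel}
Let $\lambda,\mu$ be super weights and $D=\un\lambda\tau\ov\mu$, where $\tau$ is a move or is absent. On $\Hom(R_\delta(\lambda),\theta_\tau R_\delta(\mu))$ the functor $\bF$ is injective if $D$ is propagating, and zero otherwise.
\end{lem}

\begin{proof}
Remove all cups of $\un\lambda$ by invertible and closing moves, as in the proof of Theorem~\ref{hom}. Each closing move raises the rank by one, so we arrive at a weight $\lambda_0$ of rank $\ell$ without cups. Adjunction identifies the morphism space with $\Hom(R_\delta(\lambda_0),Q)$, where $Q$ is obtained by applying these moves to $\theta_\tau R_\delta(\mu)$. This identification preserves the kernel of $\bF$, which is a tensor ideal. Assume $Q\ne0$. By Lemma~\ref{objects}(1), $Q$ is a sum of copies of one $R_\delta(\nu)$ in the block of $\lambda_0$. The caps of $\ov\nu$ correspond to the lines of $D$ with both ends at the bottom.

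If $D$ is propagating, then $\nu=\lambda_0$. As $\End(R_\delta(\lambda_0))=\bC$ and $\bF R_\delta(\lambda_0)\ne0$, the functor $\bF$ is injective on this space.

Suppose that $D$ is not propagating. In both $\un\lambda$ and $\ov\mu$ exactly $2\ell+|\#\nou-\#\cro|$ vertices carry no ray. So equally many lines have both ends at the top and both ends at the bottom, and $\ov\nu$ has a cap. Then $\kappa(\nu)>\ell$ and $\bF Q=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorem~\ref{hom}, Lemma~\ref{kernel}, (F1) and \eqref{casimir}, the assignment $f\mapsto\bF[f]$ gives linear isomorphisms
\[
e\tilde Ke\cong\bigoplus_{\lambda,\mu}\Hom(P_\lambda,P_\mu),\qquad
\bigoplus_{\tau\text{ of colour }i}e\tilde K^\tau e\cong\bigoplus_{\lambda,\mu}\Hom(P_\lambda,\theta_iP_\mu),
\]
with sums over super weights. They respect the product and both actions, where morphisms are multiplied from left to right. This is Theorem~\ref{surgery} if the diagram $D_3$ of the product is propagating. If it is not, both products lie in a zero space.

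The category $\cF$ has finite length and enough projectives. By (F2), the functor $H=\bigoplus_\lambda\Hom(P_\lambda,-)$ is therefore an equivalence $\cF\to e\tilde Ke\text{-}\mathrm{mod}$. It sends the head of $P_\lambda$ to $\ov L(\lambda)$. The natural map
\[
\tilde\Theta_iH(M)\to H(\theta_iM),\qquad b\otimes f\mapsto\theta_i(f)\circ b,
\]
is an isomorphism for $M=P_\mu$. Both sides are right exact, so it is an isomorphism for all $M$. Finally, the Lie superalgebra acts trivially on $\mathrm{Ber}$, so $\mathrm{Ber}\otimes-$ commutes with every $\theta_i$. By (F3), the equivalence $\Psi=\mathrm{Ber}\otimes H^{-1}(-)$ has all the required properties.
\end{proof}

\end{document}
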